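# Provable learning of glass caging order parameters: exact limits of two-level nested networks and an optimal three-level network

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a Gardner transition a glass basin splits into sub-basins, and the cages of many particles change together. Zhang, Li, Jin and Jiang proposed to learn this transition with a two-level nested network, which first pools over the replicas of each particle and then combines the particles. We prove that this order of operations can erase the collective splitting completely. For a class of glasses with an arbitrary hierarchy of sub-basins, we construct twins made of independent cages whose pooled data have exactly the same law. The construction holds up to a splitting strength that depends on neither the number of particles $N$ nor the number of replicas $n$. For two-state cages it holds at every strength, with an error exponentially small in $n$. We then give a three-level network, with the same input and activation function, that needs no labels. It estimates a single-particle order parameter for collective caging without bias in every glass. With $M$ samples it detects an extensive splitting of amplitude $\sigma$ once $\sqrt M\,Nn\sigma^4$ and $Mn$ are large, and no method improves this scaling. All results are analytical.

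## I. Introduction

An order parameter is useful when its value identifies a phase. In glasses the natural candidates describe cages, and they are measured by comparing replicas of one sample [1]. The Gardner transition is the hardest case, because particles are caged on both sides of it. What changes is that the basin splits into sub-basins that differ collectively [2].

Simulations usually detect this splitting through fluctuations of the global distance between replicas [3], although localized defects can imitate some of its signatures [4]. Machine learning offers another route. Li et al. classified hard sphere glasses using single-particle caging susceptibilities $\chi_i$ [5]. Zhang et al. removed the need to design these features: their two-level nested neural network (NNN) learns the cage size $\Delta_i$ at melting and $\chi_i$ at the Gardner transition [6]. They argued that two levels can capture full replica symmetry breaking, and suggested more levels for other hierarchies. More recently, an unsupervised network that maximizes spatial covariance was found numerically to recover the spin glass overlap [7]. Optimal phase classifiers have also been analyzed [8]. To our knowledge, it has not been established when a learned caging parameter certifies collective splitting, or how much data this requires.

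Here we answer both questions. No network that first pools symmetrically over the replicas of each particle can certify collective splitting, however it is trained (Theorems 1 and 2). A network that first pools over particles does so, with an optimal amount of data (Theorems 3 and 4).

The first pair of results rests on an exact de Finetti representation. A finite exchangeable law is in general only a signed mixture of independent, identically distributed (i.i.d.) laws [9], and positive mixtures are rare [10]. Han and Niles-Weed bounded the divergence between a randomly permuted product law and one i.i.d. law by a constant [11]. A constant error per particle is too large when $N\to\infty$. We show that averaging over cage disorder makes the mixture positive and the error zero.

The second pair uses known statistical tools: the Hilbert–Schmidt independence criterion [12], $U$-centering [13], and the sum over pairs introduced by Yao, Zhang and Shao [14]. The single-sample rate is known for Gaussian covariance testing [15]. Our addition is a finite-size analysis for arbitrary cage shapes and many samples, which applies down to four replicas.

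## II. System and transitions

A *sample* is a probability measure $G$ on the positions $\mathbf r_1,\dots,\mathbf r_N$, describing one glass basin. Its replicas $A=1,\dots,n$ are independent draws from $G$. An *ensemble* is a probability law for $G$. A sample has *independent cages* if $G$ is a product measure. Such a sample has no collective splitting, although its cages may be anisotropic or contain several wells.

Theorems 1 and 2 concern *split-cage ensembles*, which have three ingredients.

1. Particle $i$ has $K$ sub-cages $\gamma_{i1},\dots,\gamma_{iK}$, which are arbitrary probability measures for its position.
2. Its occupancies $p_i=(p_{i1},\dots,p_{iK})$ are quenched. They are drawn independently from a Dirichlet law with parameters $a_c>0$, and we write $\theta=\sum_c a_c$.
3. Sub-basins are described by a probability measure $\Gamma$ on fields $z\in[-\varepsilon,\varepsilon]^{N\times K}$. This measure is arbitrary and may be random, but it is independent of the $p_i$.

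Each replica draws a field $z^A$ from $\Gamma$. Its particles then choose sub-cages independently, with probabilities

$$p^A_{ic}=\frac{p_{ic}\,e^{z^A_{ic}}}{\sum_b p_{ib}\,e^{z^A_{ib}}},\tag{1}$$

and draw their positions from those sub-cages. The *binary model* has $K=2$, uniform $p_{i1}$, $z_{i1}=z_i$ and $z_{i2}=0$.

The field plays the role of a cavity field that varies between sub-basins, and $\varepsilon\to0$ at a continuous transition. Since $\Gamma$ is arbitrary, every pattern of replica symmetry breaking is allowed. For example, take $z_i=\varepsilon\tau_i$, with hidden spins $\tau_i$ drawn from a Sherrington–Kirkpatrick Gibbs measure. The spins and sub-cage labels then form an equilibrium system with pair interactions.

## III. Methods

### A. Caging order parameters

Fix a length $\ell$, and let $\nu$ be the centered Gaussian measure on wave vectors with covariance $\ell^{-2}I$. Write $m_i(\mathbf s)$ for the characteristic function of $\mathbf r_i$ under $G$, and $m_{ij}(\mathbf s,\mathbf t)$ for that of $(\mathbf r_i,\mathbf r_j)$. The dependence measure of Ref. [12] is

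$$H_{ij}=\iint\big|m_{ij}(\mathbf s,\mathbf t)-m_i(\mathbf s)m_j(\mathbf t)\big|^2\,\nu(d\mathbf s)\,\nu(d\mathbf t).\tag{2}$$

It vanishes exactly when $\mathbf r_i$ and $\mathbf r_j$ are independent. We take as order parameters

$$Q_i=\frac1{N-1}\sum_{j\ne i}H_{ij},\qquad Q=\frac1N\sum_iQ_i .\tag{3}$$

An isolated defect has $Q_i=0$, whatever its shape. If correlations decay with distance, $Q\to0$ as $N\to\infty$. Thus $NQ$ is a nonlinear spin glass susceptibility, sensitive to collective changes in the shapes of cages as well as their centers.

### B. Input data and two-level networks

As in Ref. [6], the input for particle $i$ is $V_i=\{|\mathbf r_i^A-\mathbf r_i^B|^2\}_{A<B}$. We call a *two-level network* any map

$$F\big(\phi_1(V_1),\dots,\phi_N(V_N)\big),\tag{4}$$

where $F$ is arbitrary and each $\phi_i$ is invariant under relabeling of the replicas. The $\phi_i$ may have any width, depth and output dimension.

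This class contains the NNN of Ref. [6] with its weights tied by replica symmetry. It also contains every classifier based on $\Delta_i$, $\chi_i$ or higher moments of $V_i$. All these networks are functions of the *pooled data* $(Y_1,\dots,Y_N)$, where $Y_i$ is the unordered collection $\{\mathbf r_i^1,\dots,\mathbf r_i^n\}$.

### C. Three-level network

Let $n\ge4$. Symmetric arrays $(a^{AB})_{A\ne B}$ with zero row sums form the replicon space $W$, of dimension $D=n(n-3)/2$. The orthogonal projection onto $W$ is the $U$-centering of Ref. [13],

$$\tilde a^{AB}=a^{AB}-\frac{a^A+a^B}{n-2}+\frac{\sum_Ca^C}{(n-1)(n-2)},\qquad a^A=\sum_{C\neq A}a^{AC}.$$

Put $\langle a,b\rangle=D^{-1}\sum_{A<B}\tilde a^{AB}\tilde b^{AB}$. The three levels are

$$k_i^{AB}=e^{-|\mathbf r_i^A-\mathbf r_i^B|^2/2\ell^2},\qquad O^{AB}=\frac1N\sum_jk_j^{AB},\qquad q_i=\frac{\langle k_i,\,NO-k_i\rangle}{N-1}.\tag{5}$$

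The output is $q=N^{-1}\sum_iq_i$.

Up to a constant that the projection removes, the first level is the exponential linear unit of Ref. [6] with a negative weight. The essential change is that replica labels are kept until the particles have been pooled. The cost remains $O(Nn^2)$. The only parameter is $\ell$, and the results hold for every fixed value, including one fitted on separate samples. The features $\Delta_i$ and $\chi_i$ can be kept as parallel channels.

## IV. Results

### A. Exact twins at weak splitting

**Theorem 1.** *Consider a split-cage ensemble with*

$$\varepsilon\le\frac1{40(\theta+2)},$$

*or the binary model with $\varepsilon\le1/6$. For every $N$, $n$ and $\Gamma$, there is an ensemble of samples with independent cages whose pooled data have exactly the same law.*

We call this ensemble the *twin*. It has the same sub-cages and different quenched occupancies. The proof is constructive (Secs. S1–S3).

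Now let the ensemble depend on temperature, with $\varepsilon(T)$ in the stated range, and replace it by its twin at every $T$ and $N$. The training, validation and test data of a two-level network keep the same joint law. So does everything computed from them, including:

- the learned features and any two-peak structure in their distribution;
- the classification curve, the transition temperature and the width exponent;
- the dependence of these results on the blanking window of unlabeled temperatures.

Yet every twin sample has $Q=0$ at every temperature. The range of $\varepsilon$ does not shrink with $N$ or $n$, so at a continuous transition it covers the whole critical region.

A two-level network may still detect that the statistics of individual cages change with temperature. It cannot decide whether the cause is collective splitting or a change in frozen disorder.

### B. Twins at any splitting strength

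Some restriction in Theorem 1 is needed. Take two replicas with very large opposite fields and well-separated sub-cages. Almost every particle then occupies different sub-cages in the two replicas, whereas an independent two-state cage does so with probability at most $1/2$. This distinction disappears as the number of replicas grows.

**Theorem 2.** *In the binary model, for every $\varepsilon<\infty$ there are constants $C,c>0$, depending only on $\varepsilon$, with the following property. For every $N$, $n$ and $\Gamma$ there is an ensemble with independent cages such that the pooled data of $M$ samples from the two ensembles differ in total variation by at most $CMNe^{-cn}$.*

Once $n$ exceeds a multiple of $\log(MN)$, even strong splitting is therefore hidden from two-level networks. The proof is in Sec. S4.

### C. Learning the collective order parameter

The next result assumes no model for the glass (Sec. S5).

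**Theorem 3.** *Let $G$ be any sample, $N\ge2$, $n\ge4$ and $t>0$.*

*(a) For every particle $\mathbb Eq_i=Q_i$, and*

$$\Pr\Big(\max_i|q_i-Q_i|>t\Big)\le2N\exp\big(-\lfloor n/4\rfloor t^2/2\big).$$

*(b) We have $\Pr(q>t)\le[Q+1/(N-1)]/t$. As $N\to\infty$, even at fixed $n$, $q\to0$ in probability if and only if $Q\to0$.*

*(c) For independent cages of any shapes, $\mathbb Eq=0$ and $\operatorname{Var}q\le2/[N(N-1)D]$.*

By (a), $O(t^{-2}\log N)$ replicas give the whole map $i\mapsto Q_i$ to accuracy $t$. By (c) and Chebyshev's inequality, the average $\bar q$ over $M$ samples gives a decision rule that needs no labels:

$$\text{reject independent cages if}\quad\bar q>\sqrt{\frac2{N(N-1)DM\delta}}.\tag{6}$$

Its false-alarm probability is at most $\delta$ for every ensemble with independent cages, including all twins. A stable glass with short-range correlations can also trigger this rule, since it has $Q$ of order $1/N$. Such a glass is distinguished from a split one by the size dependence in (b).

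### D. Optimal detection threshold

Say that a sample has *splitting at most $\sigma$* if it is a mixture of product measures, indexed by $\alpha$, whose single-particle characteristic functions satisfy

$$\|m_i^\alpha-m_i\|_{L^2(\nu)}\le\sigma\quad\text{for all }i,\alpha.$$

Then $Q\le\sigma^4$. The splitting is extensive when $Q$ is comparable to this bound. Set $x=Nn\sigma^4$.

**Theorem 4.** *Let $4\le n\le N$, $0<\sigma\le1$ and $\kappa,\delta\in(0,1]$.*

*(a) Suppose that $M$ samples have splitting at most $\sigma$, and that their average $Q$ is at least $\kappa\sigma^4$. There is a constant $C(\kappa,\delta)$ such that rule (6) rejects independent cages with probability at least $1-\delta$ whenever $\sqrt M\,x\ge C$ and $Mn\ge C$.*

*(b) If $\sqrt M\,x\le1/64$, there is an ensemble with splitting at most $\sigma$ and $Q=\sigma^4$, and another with independent cages, for which the two error probabilities of every test sum to at least $0.8$. This holds even if the test sees all labeled coordinates.*

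The optimal resolution is thus $\sigma\asymp(Nn\sqrt M)^{-1/4}$, and network (5) attains it (Sec. S6).

The two architectures can be compared on one system. Take the binary model with $0<\varepsilon\le1/6$ and two equally likely sub-basins, $z_i=\pm\varepsilon\xi_i$, where the $\xi_i$ are fixed signs. Let the two sub-cage characteristic functions of every particle be at distance $\Lambda>0$ in $L^2(\nu)$. Section S6 shows that Theorem 4(a) applies with $\sigma=\Lambda\varepsilon/4$ and $\kappa=1/8$, with probability tending to one as $N\to\infty$.

The three-level network therefore separates this glass from its twin once $\Lambda\varepsilon$ exceeds a constant times $(Nn\sqrt M)^{-1/4}$ and $Mn$ is large. No two-level network does better than chance, for any $N$, $n$ or $M$.

### E. Number of replicas and number of levels

Three replicas per sample are necessary and sufficient to certify splitting from the input $V_i$. For $n=2$ this input is already invariant under relabeling, so Theorem 1 applies to every network. For $n=3$, the statistic $Z=(O^{12}-O^{13})^2\in[0,1]$ obeys (Sec. S5)

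$$\mathbb EZ\ge(1-1/N)\,Q\ \text{ for every sample},\qquad\mathbb EZ\le1/N\ \text{ for independent cages}.\tag{7}$$

Its average over samples thus separates the two cases whenever $Q$ stays positive as $N\to\infty$.

Deeper hierarchies need no further pooling levels. In a mixture of product measures, fix the states of the replicas. Each $O^{AB}$ is then an average of $N$ independent variables in $[0,1]$. By Hoeffding's inequality [16], with probability at least $1-\delta$ all entries lie within $t=\sqrt{\log(n^2/\delta)/2N}$ of their means, which are the overlaps between states. Suppose these overlaps increase with the depth of the common ancestor in a tree, depend only on that depth, and have gaps larger than $4t$. Sorting the entries of $O$ then recovers the tree of the sampled replicas, for any number of steps.

## V. Conclusion

The order of pooling determines whether a nested network can certify collective splitting. Pooling first over replicas admits twins with independent cages. Pooling first over particles gives an unbiased single-particle order parameter, a calibrated test without labels, and the optimal detection threshold.

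These results have limits. The twins are constructed for split-cage ensembles, and not for three-dimensional hard spheres. They depend on $n$, and their frozen occupancies can be correlated between particles and can fluctuate between samples. Prior knowledge that excludes such disorder, or first-level weights that distinguish the replicas, falls outside Theorems 1 and 2. We do not claim that the numerical findings of Refs. [5, 6] are wrong, since those glasses also show growing collective correlations [3, 5]. Finally, $Q>0$ establishes collective splitting but does not by itself establish marginal stability.

We have run no simulations. Applying Eq. (5) to existing hard sphere replicas is a natural next step.

## References

[1] G. Parisi, P. Urbani and F. Zamponi, *Theory of Simple Glasses* (Cambridge University Press, 2020).

[2] P. Charbonneau, J. Kurchan, G. Parisi, P. Urbani and F. Zamponi, Nat. Commun. **5**, 3725 (2014).

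[3] P. Charbonneau et al., Phys. Rev. E **92**, 012316 (2015); L. Berthier et al., PNAS **113**, 8397 (2016).

[4] C. Scalliet, L. Berthier and F. Zamponi, Phys. Rev. Lett. **119**, 205501 (2017).

[5] H. Li, Y. Jin, Y. Jiang and J. Z. Y. Chen, PNAS **118**, e2017392118 (2021).

[6] K. Zhang, X. Li, Y. Jin and Y. Jiang, arXiv:2111.05573.

[7] R. Wang, Y. Cao, X. Cao and J. Yan, arXiv:2612.42695.

[8] J. Arnold and F. Schäfer, Phys. Rev. X **12**, 031044 (2022); G. Issa and R. Scalettar, arXiv:2610.34769.

[9] S. Janson, T. Konstantopoulos and L. Yuan, arXiv:1410.1777.

[10] G. R. Wood, Ann. Probab. **20**, 1167 (1992).

[11] Y. Han and J. Niles-Weed, arXiv:2408.09341.

[12] A. Gretton, O. Bousquet, A. Smola and B. Schölkopf, in *Algorithmic Learning Theory* (2005), p. 63.

[13] G. J. Székely and M. L. Rizzo, Ann. Statist. **42**, 2382 (2014).

[14] S. Yao, X. Zhang and X. Shao, J. R. Stat. Soc. B **80**, 455 (2018).

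[15] T. T. Cai and Z. Ma, Bernoulli **19**, 2359 (2013).

[16] W. Hoeffding, Ann. Math. Statist. **19**, 293 (1948); J. Am. Stat. Assoc. **58**, 13 (1963).

[17] B. Roos, Theory Probab. Appl. **45**, 258 (2001).

# Supplementary Information

## S1. Reduction to one particle

Fix the fields $z^1,\dots,z^n$. After averaging over the $p_i$, the particles are independent. For one particle, we seek a probability density $f$, relative to the Dirichlet law $\pi$, such that the following two procedures give the same law for the unordered sub-cage labels.

- Draw $p$ from $\pi$, then draw label $A$ from $p^A$ in Eq. (1).
- Draw $p$ from $f\pi$, then draw all $n$ labels independently from $p$.

Given such densities, the twin is built as follows. Draw $\Gamma$, draw $z^1,\dots,z^n$ from it, and freeze them. Draw each $p_i'$ independently from its law $f\pi$, and give particle $i$ the cage $\sum_cp'_{ic}\gamma_{ic}$. The resulting sample is a product measure. The densities below are continuous in the fields, so the construction is measurable.

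Given the unordered labels, $Y_i$ has the same law in both ensembles. Hence the pooled data have the same law. If instead the two procedures differ by at most $e_0$ in total variation, uniformly in the fields, the pooled data of $M$ samples differ by at most $MNe_0$.

To find $f$, take a symmetric function $\psi$ of $n$ labels and define

$$B(p^1,\dots,p^n)=\sum_{c_1,\dots,c_n}\psi(c_1,\dots,c_n)\prod_Ap^A_{c_A},\qquad F(p)=B(p,\dots,p).$$

We need $\int B(p^1,\dots,p^n)\,d\pi=\int Ff\,d\pi$ for every $\psi$. Taking $\psi=1$ then gives $\int f\,d\pi=1$.

Write $p^A=p+d^A$. The form $B$ is symmetric and multilinear, so it is a sum over subsets $S\subset\{1,\dots,n\}$ of terms with $d^A$ in the slots $A\in S$ and $p$ elsewhere. For $|S|=r$, that term equals $(n-r)!/n!$ times $\partial_SF(p+\sum_A\lambda_Ad^A)$. Here $\partial_S=\prod_{A\in S}\partial/\partial\lambda_A$, evaluated at $\lambda=0$. Therefore

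$$B(p^1,\dots,p^n)=\sum_{r=0}^n\frac1{r!}\;\operatorname*{avg}_{|S|=r}\;\partial_SF\Big(p+\sum_A\lambda_Ad^A\Big).\tag{S1}$$

For $K=2$, treat $p$ and $d^A$ as scalars. Let $e_r$ be the elementary symmetric polynomial and $E_r=e_r/\binom nr$. Then

$$B=\sum_{r=0}^n\frac{F^{(r)}(p)}{r!}E_r(d^1,\dots,d^n),\tag{S2}$$

which is the Krawtchouk expansion of a Poisson binomial law [17].

## S2. Theorem 1 for the binary model

With $\zeta_A=e^{z^A}-1$, Eq. (1) gives

$$d^A(p)=\frac{\zeta_A\,p(1-p)}{1+\zeta_Ap}.$$

Thus $E_r(d(p))$ vanishes to order $r$ at both $p=0$ and $p=1$. Integrate Eq. (S2) over $[0,1]$, and integrate the $r$th term by parts $r$ times. There are no boundary terms, so the required identity holds with

$$f(p)=1+\sum_{r=1}^n\frac{(-1)^r}{r!}\frac{d^r}{dp^r}E_r(d(p)).$$

It remains to prove positivity. For $p\in[0,1]$ and complex $w$ with $|w-p|\le1/2$, we have $|w|\le3/2$ and

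$$|w(1-w)|\le(p+\tfrac12)(\tfrac32-p)\le1.$$

Also $|\zeta_A|\le e^{1/6}-1<2/11$. Hence $|d^A(w)|\le1/4$ and $|E_r|\le4^{-r}$. Cauchy's estimate bounds the $r$th term of $f$ by $2^{-r}$, so $f>0$ for every $n$. ∎

## S3. Theorem 1 for any number of sub-cages

We show that the density of the deformed occupancy $p+\sum_A\lambda_Ad^A(p)$ stays bounded for complex $\lambda$, and then apply Cauchy's estimate.

**The deformation.** Define

$$u^A_c(y)=\frac{e^{z^A_c}\sum_by_b}{\sum_be^{z^A_b}y_b}-1,\qquad\mathcal Y=\Big\{y\in\mathbb C^K:\sum_cy_c=1,\ \|y\|_1\le2\Big\}.$$

Then $d^A_c(p)=p_cu^A_c(p)$ and $\sum_cy_cu^A_c(y)=0$. On the convex set $\mathcal Y$, direct differentiation gives

$$\partial u_c^A/\partial y_b=-(1+u^A_c)\,u^A_b .$$

With $\eta=e^\varepsilon-1$, the hypothesis on $\varepsilon$ gives, on $\mathcal Y$,

$$|u^A_c|\le\frac{3\eta}{1-2\eta}\le U:=\frac1{12(\theta+2)}\le\frac1{24}.$$

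For $\lambda\in\mathbb C^n$ with $\sum_A|\lambda_A|<4$, set

$$v=\sum_A\lambda_Au^A,\qquad T_\lambda(y)_c=y_c\,(1+v_c(y)).$$

Then $|v_c|\le s:=4U\le1/6$, and $T_\lambda$ preserves $\sum_cy_c$. Its Jacobian on $\mathcal Y$ is

$$J_{cb}=\delta_{cb}(1+v_c)-y_c\sum_A\lambda_A(1+u^A_c)u^A_b .$$

Consequently $\|J-I\|_{1\to1}\le s+2s(1+U)<0.52$.

**The inverse.** For $p$ in the real simplex, the map $y\mapsto p+y-T_\lambda(y)$ sends $\mathcal Y$ into itself, because its image has norm at most $1+2s$. It is a contraction. Its unique fixed point $y(p,\lambda)$ satisfies

$$y_c\,(1+v_c(y))=p_c .$$

The fixed point is holomorphic in $\lambda$, being a uniform limit of holomorphic iterates. For real $\lambda$ it is real and nonnegative. Thus, for real $\lambda$, $T_\lambda$ is a bijection of the simplex and a diffeomorphism of its interior.

**The density.** The columns of $J$ sum to one, so the Jacobian determinant within the simplex equals $\det J$. The matrix determinant lemma gives

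$$\det J=\det(I_n-L)\prod_c(1+v_c),\qquad L_{AB}=\lambda_B\sum_c\frac{u^A_c\,y_c\,(1+u^B_c)}{1+v_c}.$$

For real $\lambda$, the image of $\pi$ under $T_\lambda$ therefore has the following density relative to $\pi$:

$$f_\lambda(p)=\frac{\prod_c(y_c/p_c)^{a_c-1}}{\det J}=\frac{\prod_c(1+v_c)^{-a_c}}{\det(I_n-L)},\qquad y=y(p,\lambda).$$

The last expression extends holomorphically to complex $\lambda$. Indeed, $|L_{AB}|\le2|\lambda_B|U(1+U)/(1-s)$ implies $|\operatorname{Tr}L^j|\le(5s/2)^j$. Expanding the logarithms, and using $s\le1/6$,

$$|\log f_\lambda|\le-\theta\log(1-s)-\log(1-5s/2)\le(1.1\,\theta+3.24)\,s\le0.54 .$$

Hence $|f_\lambda-1|\le0.72$, uniformly in $p$, $K$ and $n$.

**Positivity.** For real $\lambda$ we have $\int F(T_\lambda p)\,d\pi=\int Ff_\lambda\,d\pi$. The uniform bound allows differentiation under the integral. By Eq. (S1), the required identity holds with

$$f=1+\sum_{r=1}^n\frac1{r!}\operatorname*{avg}_{|S|=r}\partial_Sf_\lambda .$$

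Cauchy's estimate on the polydisc $|\lambda_A|<4/r$, $A\in S$, gives $|\partial_Sf_\lambda|\le0.72\,(r/4)^r$. Since $r^r/r!\le e^{r-1}$,

$$|f-1|\le\frac{0.72}{4-e}<0.57 .$$

Thus $f$ is a probability density. ∎

## S4. Theorem 2

Constants in this section depend only on $\varepsilon$. We expand around the mean occupancy, truncate the expansion to keep the density positive, and bound the remainder.

**Centering.** Let $t(p)=n^{-1}\sum_Ap^A(p)$. This is an increasing bijection of $[0,1]$, with $e^{-\varepsilon}\le t'(p)\le e^\varepsilon$. The poles of all the $p^A$ lie at distance at least $1/(e^\varepsilon-1)$ from $[0,1]$. Hence $t''$ is uniformly bounded in a fixed complex neighborhood of that interval.

The inverse function theorem now gives constants $R,B_0>0$ with the following property. On the disc of radius $R$ about any point of $[0,1]$, the functions

$$\rho(t)=p'(t),\qquad d^A(t)=p^A(p(t))-t$$

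are holomorphic and bounded by $B_0$. They satisfy $\sum_Ad^A=0$ and $d^A(0)=d^A(1)=0$. On $[0,1]$, $\rho\ge e^{-\varepsilon}$ is the probability density of $t$. We apply Eq. (S2) with base point $t$, where $E_1=0$.

**Symmetric polynomials.** We use an inequality of the type proved in Ref. [11]. Let $\sum_Ad^A=0$ and $\mu^2=n^{-1}\sum_A|d^A|^2$. The arithmetic–geometric mean inequality gives

$$\prod_A|1+wd^A|\le(1+|w|^2\mu^2)^{n/2}.$$

Apply Cauchy's estimate to the coefficient of $w^r$, first with $|w|^2\mu^2=r/n$ and then with $|w|^2\mu^2=r/(n-r)$, taking a limit when $r=n$. Using $\binom nr\ge(n/r)^r$ and $n^n/[r^r(n-r)^{n-r}]\le(n+1)\binom nr$, we obtain

$$|E_r|\le\Big(\frac{e\mu^2r}{n}\Big)^{r/2},\qquad\binom nr|E_r|^2\le(n+1)\mu^{2r}.\tag{S3}$$

**Truncation.** Set $c_0=\min\{1,R^2/(4eB_0^2)\}$ and

$$f=\rho+\sum_{2\le r\le c_0n}\frac{(-1)^r}{r!}\frac{d^r}{dt^r}\big[\rho\,E_r(d)\big].$$

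As in Sec. S2, integration by parts shows that $\int f\,dt=1$ and that $f$ reproduces all terms with $r\le c_0n$. The first bound in Eq. (S3) and Cauchy's estimate give

$$|f-\rho|\le B_0\sum_{2\le r\le c_0n}\Big(\frac{eB_0^2r}{nR^2}\Big)^{r/2}\le\frac{eB_0^3}{nR^2}\sum_{r\ge2}r\,2^{2-r}=O(1/n).$$

So $f>0$ for all $n\ge n_0(\varepsilon)$.

**Remainder.** Let $|\psi|\le1$. For $0<t<1$, take independent Bernoulli$(t)$ labels $c_A$ and put $X_A=(c_A-t)/[t(1-t)]$. Since $\psi$ is symmetric, the $r$th term of Eq. (S2) equals $E_r(d)\,\mathbb E[\psi\,e_r(X)]$.

The variables $e_r(X)$ are orthogonal, with second moments $\binom nr[t(1-t)]^{-r}$. By Cauchy–Schwarz and Eq. (S3), the square of the remainder is at most

$$(n+1)\sum_{r>c_0n}\Big(\frac{\mu^2}{t(1-t)}\Big)^r .$$

Finally,

$$t(1-t)-\mu^2=\frac1n\sum_Ap^A(1-p^A)\ge e^{-\varepsilon}p(1-p)\ge e^{-3\varepsilon}\,t(1-t).$$

The ratio in the geometric series is thus at most $1-e^{-3\varepsilon}$. The remainder is at most $Ce^{-cn}$, uniformly in $t$ and the fields. Section S1 completes the proof, after enlarging $C$ to cover $n<n_0$. ∎

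## S5. Theorem 3 and Eq. (7)

For distinct replicas, write $a[AB|CE]=a^{AC}-a^{AE}-a^{BC}+a^{BE}$. This equals $w\cdot a$ for a vector $w\in W$ with $|w|^2=4$, where the dot product runs over unordered pairs.

The space $W$ is the absolutely irreducible representation $(n-2,2)$ of the permutation group. By Schur's lemma, the average of $ww^{\mathsf T}$ over ordered quadruples is $4/D$ times the projection onto $W$. Hence

$$\langle a,b\rangle=\tfrac14\operatorname*{avg}_{A,B,C,E}a[AB|CE]\;b[AB|CE].\tag{S4}$$

**(a)** The Fourier representation of the Gaussian gives

$$k_i[12|34]=\int\big(e^{i\mathbf s\cdot\mathbf r_i^1}-e^{i\mathbf s\cdot\mathbf r_i^2}\big)\big(e^{-i\mathbf s\cdot\mathbf r_i^3}-e^{-i\mathbf s\cdot\mathbf r_i^4}\big)\,\nu(d\mathbf s).$$

Multiply by the same expression for particle $j$ and use the independence of the replicas. The expectation is $4H_{ij}$, so $\mathbb E\langle k_i,k_j\rangle=H_{ij}$ and $\mathbb Eq_i=Q_i$.

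Since $0\le k_i^{AB}\le1$, Eq. (S4) shows that $q_i$ is a $U$-statistic of order four with kernel in $[-1,1]$. Hoeffding's inequality for such statistics [16] bounds each two-sided tail by $2\exp(-\lfloor n/4\rfloor t^2/2)$. A union bound over $i$ finishes the proof.

**(b)** Put

$$S=N(N-1)\,q=\sum_{i\ne j}\langle k_i,k_j\rangle=N^2\langle O,O\rangle-\sum_i\langle k_i,k_i\rangle .$$

Equation (S4) gives $\langle k_i,k_i\rangle\le1$, so $q+1/(N-1)\ge0$. Markov's inequality gives the stated bound, and hence $Q\to0$ implies $q\to0$ in probability. The converse follows from $|q|\le1$ and $\mathbb Eq=Q$.

**(c)** The vectors $\tilde k_i$ are now independent, and their laws are permutation invariant. By Schur's lemma, $\tilde k_i$ has mean zero and covariance $H_{ii}I_W$, where $H_{ii}=\mathbb E\langle k_i,k_i\rangle\le1$. Terms of $S$ from different unordered pairs are uncorrelated, because some index occurs only once. Thus

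$$\operatorname{Var}S=\frac2D\sum_{i\ne j}H_{ii}H_{jj}\le\frac{2N(N-1)}D .\qquad∎$$

**Equation (7).** The computation in (a) gives

$$\frac1{N^2}\sum_{i,j}H_{ij}=\frac14\,\mathbb E\big[(O^{13}-O^{14})-(O^{23}-O^{24})\big]^2\le\mathbb EZ .$$

The left side is at least $(1-1/N)Q$. For independent cages, $O^{12}-O^{13}$ is an average of $N$ independent centered variables bounded by one, so $\mathbb EZ\le1/N$. ∎

## S6. Theorem 4

**(a) Upper bound.** Fix a sample and condition on the states $\alpha_1,\dots,\alpha_n$ of its replicas. The vectors $X_i=\tilde k_i/\sqrt D$ are then independent, and $S=\sum_{i\ne j}X_i\cdot X_j$. Denote their means by $b_i$ and their covariances by $C_i$. Since $|X_i|\le1$, we have $\operatorname{Tr}C_i\le1$.

Regard $L^2(\nu)$ as a real Hilbert space with inner product $(\cdot,\cdot)$. Decompose

$$e^{i\mathbf s\cdot\mathbf r_i^A}=m_i+g^A+\eta^A,\qquad g^A=m_i^{\alpha_A}-m_i .$$

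Here $\|g^A\|\le\sigma$, and the $\eta^A$ are independent and centered with $\mathbb E\|\eta^A\|^2\le1$. The conditional mean of $k_i[AB|CE]$ is $(g^A-g^B,g^C-g^E)$, which is at most $4\sigma^2$ in absolute value. Equation (S4) then gives $|b_i|\le2\sigma^2$.

Let $w\in W$ be a unit vector. Its zero row sums cancel all terms in $w\cdot k_i$ that contain $m_i$. The fluctuating part is

$$\sum_B\Big(\sum_{A\ne B}w^{AB}g^A,\ \eta^B\Big)+\sum_{A<B}w^{AB}(\eta^A,\eta^B).$$

These summands are uncorrelated. By Cauchy–Schwarz their total variance is at most $2n\sigma^2+1$. Hence $\|C_i\|\le(1+2n\sigma^2)/D$.

Writing $\beta_i=\sum_{j\ne i}b_j$, we obtain

$$\operatorname{Var}(S\mid\alpha)=2\sum_{i\ne j}\operatorname{Tr}C_iC_j+4\sum_i\beta_i^{\mathsf T}C_i\beta_i\le\frac{2N^2}D(1+2n\sigma^2)(1+8N\sigma^4).$$

The conditional mean $\sum_{i\ne j}b_i\cdot b_j$ is a $U$-statistic of order four in the independent states, with kernel bounded by $4N^2\sigma^4$. The variance of such a statistic is at most $4/n$ times that of its kernel [16]. Here this gives $64N^4\sigma^8/n$.

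Now use $D\ge n^2/8$, $\sigma\le1$ and $n\sigma^2\le\sqrt x\le(1+x)/2$. Adding the two contributions gives

$$\operatorname{Var}S\le304\,(N/n)^2\,(1+x+x^2/n).$$

The average of $S$ over the $M$ samples has mean at least $(\kappa x/2)N/n$. In the same units, the threshold in Eq. (6) is at most $4(N/n)/\sqrt{M\delta}$. This is at most half the mean once $\sqrt M\,x\ge16/(\kappa\sqrt\delta)$. Chebyshev's inequality then bounds the probability of a miss by

$$\frac{4864}{\kappa^2}\Big(\frac1{Mx^2}+\frac1{Mx}+\frac1{Mn}\Big).$$

Since $Mx\ge\sqrt M\,x$, this is at most $\delta$ for a suitable $C(\kappa,\delta)$.

**(b) Lower bound.** We use the standard second-moment method. Give each particle two point-like sub-cages, labeled $c=\pm1$, whose characteristic functions are at distance one in $L^2(\nu)$. In the first ensemble, all labels are independent fair signs.

In the second ensemble, each sample has independent quenched signs $\xi_i$, each replica has an independent sign $\tau_A$, and

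$$\Pr(c_i^A=c)=\tfrac12(1+h\,\xi_i\tau_Ac),\qquad h=2\sigma .$$

Every such sample has splitting $\sigma$ and $H_{ij}=\sigma^4$ for $i\ne j$.

Let $y=Nnh^4=16x\le1/4$ and $t=\operatorname{artanh}h^2$. With primes denoting independent copies, the second moment of the likelihood ratio for one sample is

$$\mathbb E\prod_{i,A}\big(1+h^2\xi_i\xi_i'\tau_A\tau_A'\big)=(1-h^4)^{Nn/2}\;\mathbb E\exp\Big(t\sum_i\xi_i\xi_i'\sum_A\tau_A\tau_A'\Big)\le\frac{e^{-y/2}}{\sqrt{1-Nnt^2}}.$$

The last step applies $\cosh u\le e^{u^2/2}$ twice, with a Gaussian linearization in between.

We have $t^2\le h^4/(1-h^4)$ and $h^4\le y\le1/4$. Using $-\log(1-u)\le u+u^2$ for $0\le u\le1/2$, the logarithm of the second moment is at most

$$\tfrac12\big(\tfrac43y^2+\tfrac{16}9y^2\big)\le2y^2 .$$

For $M$ samples, the $\chi^2$ divergence is therefore at most $e^{512Mx^2}-1\le e^{1/8}-1$. The total variation distance is at most half its square root, which is less than $0.2$. The error probabilities of any test thus sum to at least $0.8$. ∎

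**The example in Sec. IV D.** Let $p_i(z)$ be the tilted occupancy in Eq. (1), and set $\sigma_i=\Lambda|p_i(\varepsilon)-p_i(-\varepsilon)|/2$. Equation (2) gives $H_{ij}=\sigma_i^2\sigma_j^2$ for $i\neq j$. For $|z|\le\varepsilon$, the derivative of $p_i(z)$ lies between $e^{-\varepsilon}p_i(1-p_i)$ and $1/4$. Hence

$$\Lambda\varepsilon e^{-\varepsilon}p_i(1-p_i)\le\sigma_i\le\Lambda\varepsilon/4=\sigma .$$

For uniform $p_i$, $\mathbb E[p_i^2(1-p_i)^2]=1/30$. Therefore $\mathbb EQ\ge(16/30)^2e^{-4\varepsilon}\sigma^4>0.14\,\sigma^4$ for $\varepsilon\le1/6$. The ratio $Q/\sigma^4$ is a $U$-statistic of order two in the independent $p_i$, with kernel in $[0,1]$. Its variance is $O(1/N)$, so $Q\ge\sigma^4/8$ with probability tending to one.
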